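\documentclass{amsart}

\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\ef}{\mathbb F}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The vector-valued Amir--Cambern theorem for subspaces]
{A short proof of the Amir--Cambern theorem for subspaces of vector-valued continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

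\begin{abstract}
Let $\cH_1\subset\cC_0(K_1,E_1)$ and $\cH_2\subset\cC_0(K_2,E_2)$ be closed subspaces, real or complex, whose Choquet boundaries consist of weak peak points. Rondo\v s and Spurn\'y proved that the two boundaries are homeomorphic if $E_1,E_2$ are reflexive and some isomorphism $T\colon\cH_1\to\cH_2$ has $\norm{T}\cdot\norm{T^{-1}}<\min\{\lambda(E_1),\lambda(E_2)\}$, where $\lambda$ is the parameter of Jarosz. We give a short proof based only on the Hahn--Banach, Krein--Milman and Milman theorems and on the scalar Riesz representation theorem. It does not need reflexivity. The theorem of the same authors on the cardinality of Choquet boundaries follows in a few more lines.
\end{abstract}

\maketitle

\section{Introduction}

All Banach spaces below are over one field $\ef$, which is $\mathbb R$ or $\mathbb C$, all topological spaces are Hausdorff, and isomorphisms are surjective. The symbols $B_E$, $S_E$ and $E^*$ denote the closed unit ball, the unit sphere and the dual of a Banach space $E$. Dual balls always carry the weak$^*$ topology. If $K$ is locally compact, $\cC_0(K,E)$ is the sup-normed space of continuous functions from $K$ to $E$ that vanish at infinity.

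Amir \cite{amir} and Cambern \cite{cambern} discovered that the Banach--Stone theorem is stable: an isomorphism $T\colon\cC_0(K_1,\ef)\to\cC_0(K_2,\ef)$ with $\norm{T}\cdot\norm{T^{-1}}<2$ can exist only if $K_1$ and $K_2$ are homeomorphic. Chu and Cohen \cite{cc} began to transfer this result to spaces of affine functions on compact convex sets whose extreme points are weak peak points. Their additional hypotheses were weakened by Ludv\'\i k and Spurn\'y \cite{lusp} and removed by Dost\'al and Spurn\'y \cite{dosp}. General subspaces of scalar functions were treated in \cite{rs-scalar}.

For vector-valued functions the bound depends on the target space. After the work of Cambern \cite{cambern-illinois,cambern-pacific}, Jarosz \cite{jarosz} introduced the parameter
\[
\lambda(E)=\inf_{e_1,e_2\in S_E}\ \max_{\alpha\in S_{\ef}}\norm{e_1+\alpha e_2}\in[1,2].
\]
Cidral, Galego and Rinc\'on-Villamizar \cite{cgr} showed that, for reflexive $E$, the Amir--Cambern theorem holds for the spaces $\cC_0(K,E)$ with the bound $\lambda(E)$.

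Rondo\v s and Spurn\'y joined these two lines of research in \cite[Theorem~1.1]{rs}, which is the following theorem with the additional assumption that $E_1$ and $E_2$ are reflexive. Our aim is to give it a simple proof.

\begin{thm}\label{main}
Let $K_1,K_2$ be locally compact spaces and $E_1,E_2$ be Banach spaces. Suppose that $\cH_i\subset\cC_0(K_i,E_i)$, $i=1,2$, are closed subspaces whose Choquet boundaries $\Ch_{\cH_i}K_i$ consist of weak peak points. If there is an isomorphism $T\colon\cH_1\to\cH_2$ with
\[
\norm{T}\cdot\norm{T^{-1}}<\min\{\lambda(E_1),\lambda(E_2)\},
\]
then $\Ch_{\cH_1}K_1$ and $\Ch_{\cH_2}K_2$ are homeomorphic.
\end{thm}

The definitions are those of \cite{rs} and are recalled in Section~\ref{aux}. Omitting reflexivity adds new cases for complex scalars, see Remarks~\ref{remarks}.

The proof in \cite{rs} attaches to each weak peak point and each unit vector an element of the second dual, and it rests on two substantial tools. One is the representation of $\cC(K,E)^{**}$ as a space of weak$^*$ continuous functions. The other is the maximum principle of \cite{dosp}, which becomes applicable after results of descriptive topology have shown that these elements are of the first Borel class. In a later paper on Banach lattices \cite{rs-lattice}, the same authors replaced the first tool by nets of peaking functions, keeping the second tool and reflexivity.

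We use neither tool. The modulus of the element in question turns out to be a difference of two weak$^*$ lower semicontinuous seminorms (Lemma~\ref{atom}), and for such functions the maximum principle has a short direct proof (Lemma~\ref{max}). A separation argument then gives Proposition~\ref{key}, a statement about values of functions alone, from which the theorem follows by two estimates. The plan of building two partial mappings and showing that they are mutually inverse is taken from \cite{cambern,cambern-pacific,cc,cgr,rs}. So are the ideas behind the two estimates: testing $\lambda(E)$ on two almost disjoint peaks, and letting a large atom outweigh the rest of a measure. Here, however, one estimate shows at once that the mappings are well defined and continuous, and continuity is then used to see that they are inverse to each other.

Without any bound on $T$, one can still compare cardinalities. This was done by Cengiz \cite{cengiz} for the spaces $\cC_0(K,\ef)$, and by Candido and Galego \cite{cg} and Galego and Rinc\'on-Villamizar \cite{gr} for the spaces $\cC_0(K,E)$. The version for subspaces, \cite[Theorem~1.2]{rs}, is another quick consequence of Proposition~\ref{key}.

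\begin{thm}\label{weak}
Let $K_1,K_2$ be locally compact spaces and $E_1,E_2$ be Banach spaces with no subspace isomorphic to $c_0$. Suppose that $\cH_i\subset\cC_0(K_i,E_i)$, $i=1,2$, are isomorphic closed subspaces whose Choquet boundaries consist of weak peak points. Then these boundaries are both finite or are of equal cardinality.
\end{thm}

\section{Notation and auxiliary results}\label{aux}

Throughout this section, $K$ is locally compact, $E$ is a Banach space and $\cH$ is a closed subspace of $\cC_0(K,E)$. As in \cite{rs}, the spaces $E$ and $\cH$ are always understood to be nonzero. Let $\cA\subset\cC_0(K,\ef)$ be the closed linear span of the functions $e^*\circ f$, where $e^*\in E^*$ and $f\in\cH$. For $x\in K$ and $e^*\in B_{E^*}$ we define $\delta_x\in B_{\cA^*}$ and $\phi(x,e^*)\in B_{\cH^*}$ by
\[
\la\delta_x,h\ra=h(x),\qquad \la\phi(x,e^*),f\ra=\la e^*,f(x)\ra .
\]
The \emph{Choquet boundary} of $\cH$ is
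\[
X=\Ch_{\cH}K=\{x\in K\colon \delta_x\in\ext B_{\cA^*}\}.
\]
A point $x$ is a \emph{weak peak point} if, given a neighbourhood $U$ of $x$, $\ep\in(0,1)$ and $e\in E$, one can find $h\in B_{\cA}$ with $h(x)>1-\ep$ and $\abs{h}\le\ep$ on $X\setminus U$ such that the function $h(\cdot)e$ lies in $\cH$.

A subset $F$ of a convex set $C$ is \emph{extremal} if it contains the endpoints of every segment in $C$ that has an interior point in $F$. It need not be convex. We use the theorems of Krein--Milman and Milman in the following forms (see \cite[proof of Theorem~3.23, and Theorem~3.25]{rudin}), where $W$ is any Banach space.
\begin{itemize}
\item[(KM)] Each nonempty compact extremal subset of $B_{W^*}$ meets $\ext B_{W^*}$.
\item[(M)] If a compact set $F\subset B_{W^*}$ satisfies $\norm{w}=\sup_{t\in F}\Re\la t,w\ra$ for all $w\in W$, so that its closed convex hull is $B_{W^*}$, then $\ext B_{W^*}\subset F$.
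\end{itemize}

The first lemma is known, see \cite[Lemma~2.1]{rs}. We include a short proof.

\begin{lemma}\label{extreme}
We have $\ext B_{\cH^*}\subset\phi(X\times B_{E^*})$, and
\begin{equation}\label{norming}
\norm{f}=\sup_{x\in X}\norm{f(x)},\quad f\in\cH.
\end{equation}
\end{lemma}

\begin{proof}
The sets $\{\alpha\delta_x\colon x\in K,\ \alpha\in S_{\ef}\}\cup\{0\}$ and $\phi(K\times B_{E^*})$ are compact, because both evaluation mappings extend continuously by $0$ at infinity. So (M) applies to both. In particular, each extreme point of $B_{\cA^*}$ has the form $\alpha\delta_x$ with $\alpha\in S_{\ef}$, and then $x\in X$.

Let $s\in\ext B_{\cH^*}$. By (M), $s=\phi(z,e^*)$ for some $z\in K$ and $e^*\in B_{E^*}$. Define $R\colon\cH\to\cA$ by $Rf=e^*\circ f$, so that $\norm{R}\le1$. The set $\{t\in B_{\cA^*}\colon R^*t=s\}$ is compact and extremal, and it contains $\delta_z$. By (KM) it contains some $\alpha\delta_x$ with $x\in X$ and $\alpha\in S_{\ef}$. Hence $s=\phi(x,\alpha e^*)$. Finally, \eqref{norming} follows by applying (KM) to $\{s\in B_{\cH^*}\colon\la s,f\ra=\norm{f}\}$.
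\end{proof}

Let $x\in X$ be a weak peak point and $u\in S_E$. For a neighbourhood $U$ of $x$ and $\ep\in(0,1)$ we put
\[
P_{x,u}(U,\ep)=\{f\in B_{\cH}\colon f(x)\in[1-\ep,1]\,u\ \text{ and }\ \norm{f(z)}\le\ep\text{ for }z\in X\setminus U\}.
\]
These sets are nonempty and convex, and they decrease when $U$ and $\ep$ do. Thus they form a filter base, which we call $\cP_{x,u}$. The convergence statement in the next lemma corresponds to \cite[Lemma~4.1]{rs-lattice}. Identity (b) is what replaces the study of Borel classes.

\begin{lemma}\label{atom}
Let $x\in X$ be a weak peak point and $u\in S_E$, and let
\[
\cG=\{f\in\cH\colon f(x)\in\ef u\},\qquad \cG_0=\{f\in\cH\colon f(x)=0\}.
\]
For every $s\in\cH^*$, the function $f\mapsto\la s,f\ra$ has a limit $a(s)$ along $\cP_{x,u}$. This limit is linear in $s$, and
\begin{itemize}
\item[(a)] $\abs{\la s,f\ra-\alpha a(s)}\le(\norm{s}-\abs{a(s)})\norm{f}$ whenever $f\in\cH$ and $f(x)=\alpha u$;
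\item[(b)] $\abs{a(s)}=\norm{s|_{\cG}}-\norm{s|_{\cG_0}}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z=\overline{X}\times B_{E^*}$ and $N=\{x\}\times B_{E^*}$. By \eqref{norming}, the formula $\hat f(z,e^*)=\la e^*,f(z)\ra$ embeds $\cH$ isometrically in $\cC_0(Z,\ef)$. The Hahn--Banach and Riesz theorems give a scalar Radon measure $\mu$ on $Z$ with $\norm{\mu}=\norm{s}$ and $\la s,f\ra=\int_Z\hat f\,d\mu$ for $f\in\cH$. We check that the limit equals
\[
a(s)=\int_N\la e^*,u\ra\,d\mu(z,e^*).
\]
Given $\ep\in(0,1)$, take a compact set $F\subset Z\setminus N$ with $\abs{\mu}(Z\setminus(N\cup F))\le\ep$, and a closed neighbourhood $U$ of $x$ disjoint from the projection of $F$ to $K$. Let $f\in P_{x,u}(U,\ep)$. Since $\overline X\setminus U\subset\overline{X\setminus U}$, we have $|\hat f|\le\ep$ on $F$. On $N$, the function $\hat f$ differs from $\la e^*,u\ra$ by at most $\ep$. Hence $\abs{\la s,f\ra-a(s)}\le\ep\norm{s}+\ep$, which proves the convergence. Being a limit of linear functions of $s$, $a$ is linear.

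(a) If $f(x)=\alpha u$, then $\la s,f\ra-\alpha a(s)=\int_{Z\setminus N}\hat f\,d\mu$, and
\[
\abs{\mu}(Z\setminus N)=\norm{s}-\abs{\mu}(N)\le\norm{s}-\abs{a(s)}.
\]

(b) The sets $P_{x,u}(U,\ep)$ lie in $\cG$, so both sides depend only on $s|_{\cG}$. By the Hahn--Banach theorem we may therefore assume that $\norm{s}=\norm{s|_{\cG}}$. Then (a) with $\alpha=0$ gives $\norm{s|_{\cG_0}}+\abs{a(s)}\le\norm{s}$.

For the reverse inequality, let $g\in B_{\cG}$ with $g(x)=\alpha u$. We have to show that
\begin{equation}\label{reverse}
\abs{\la s,g\ra-\alpha a(s)}\le\norm{s|_{\cG_0}},
\end{equation}
for then $\abs{\la s,g\ra}\le\abs{a(s)}+\norm{s|_{\cG_0}}$. Let $s'\in\cH^*$ be a norm-preserving extension of $s|_{\cG_0}$. As $s-s'$ vanishes on $\cG_0$, there is $c\in\ef$ such that $\la s-s',f\ra=c\beta$ whenever $f\in\cH$ and $f(x)=\beta u$. In particular $a(s-s')=c$. So the left-hand side of \eqref{reverse} does not change when $s$ is replaced by $s'$, and \eqref{reverse} follows from (a) applied to $s'$.
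\end{proof}

For a nonempty bounded subset $D$ of a Banach space $W$, let
\[
p_D(t)=\sup_{w\in D}\Re\la t,w\ra,\quad t\in B_{W^*}.
\]
This function is bounded, convex and lower semicontinuous. The statement of the next lemma is covered by the general maximum principle of \cite{rs-fragmented}, which extends that of \cite{dosp}. We prove it directly by a series of small perturbations, a device familiar from \cite{lindenstrauss} and \cite{bp}.

\begin{lemma}\label{max}
Let $D,D_0$ be nonempty bounded subsets of a Banach space $W$. If the function $q=p_D-p_{D_0}$ is convex, then
\[
\sup_{t\in B_{W^*}}q(t)=\sup_{t\in\ext B_{W^*}}q(t).
\]
\end{lemma}

\begin{proof}
Write $p=p_D$, fix $\ep>0$ and put $q_0=q+\ep p$. We choose inductively functions $l_n=\Re\la\cdot,w_n\ra$ with $w_n\in D$ such that
\[
q_n=q_{n-1}-\ep2^{-n}(p-l_n)\quad\text{satisfies}\quad \sup q_n\ge\sup q_{n-1}-4^{-n}.
\]
To do so, take a point $t$ where $q_{n-1}$ is close to its supremum, and then $w_n$ with $l_n(t)$ close to $p(t)$. Since $l_n\le p$, the functions $q_n$ decrease, and they converge uniformly to the convex function
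\[
Q=q+\ep\sum_{n=1}^\infty2^{-n}l_n .
\]
Let $m=\sup Q$. Then $\sup q_{n-1}\le m+\sum_{k\ge n}4^{-k}\le m+2\cdot4^{-n}$. So on the nonempty set $F_n=\{Q\ge m-4^{-n}\}$ we have
\[
\ep2^{-n}(p-l_n)=q_{n-1}-q_n\le q_{n-1}-Q\le3\cdot4^{-n},
\]
and consequently
\[
Q\ge Q-p+l_n\ge m-4^{-n}-3\cdot2^{-n}/\ep .
\]
The middle term is the sum of $-p_{D_0}$ and a continuous function. It is thus upper semicontinuous, and the last two inequalities remain valid on $\overline{F_n}$. It follows that $\{Q=m\}=\bigcap_n\overline{F_n}$. This set is compact and nonempty, as the sets $F_n$ decrease, and it is extremal, as $Q$ is convex. By (KM), $Q$ attains its supremum at an extreme point. Since $\abs{Q-q}\le\ep\sup_{w\in D}\norm{w}$ and $\ep$ is arbitrary, the lemma follows.
\end{proof}

\section{Isomorphisms with a small bound}\label{small}

From now on, $\cH_i\subset\cC_0(K_i,E_i)$, $i=1,2$, are closed subspaces whose Choquet boundaries $X_i=\Ch_{\cH_i}K_i$ consist of weak peak points, and $\phi_i$ are their evaluation mappings. Both theorems will be derived from \eqref{norming} and the following proposition. Its first part says that $T$ maps some arbitrarily sharp peaks at $x$ to functions which almost attain their norm at one and the same point of $X_2$.

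\begin{prop}\label{key}
Let $T\colon\cH_1\to\cH_2$ be an isomorphism and $\theta\in(0,1)$. For each $x\in X_1$ and $u\in S_{E_1}$ there is $y\in X_2$ with the following properties.
\begin{itemize}
\item[(i)] Each set $P_{x,u}(U,\ep)$ contains a function $f$ with $\norm{Tf(y)}>\theta\norm{Tf}$.
\item[(ii)] If $f\in\cH_1$ and $f(x)\in\ef u$, then
\[
\norm{Tf(y)}\ge\frac{2\theta}{\norm{T^{-1}}}\norm{f(x)}-\norm{T}\norm{f}.
\]
\end{itemize}
\end{prop}

\begin{proof}
Let $a$, $\cG$ and $\cG_0$ be as in Lemma~\ref{atom}, and consider the convex function
\[
q(t)=\abs{a(T^*t)},\quad t\in B_{\cH_2^*}.
\]
Let $m=\sup q$. If $u^*\in S_{E_1^*}$ and $\la u^*,u\ra=1$, then $a(\phi_1(x,u^*))=1$. Evaluating $q$ at $(T^{-1})^*\phi_1(x,u^*)/\norm{T^{-1}}$ we get $m\ge1/\norm{T^{-1}}$.

By Lemma~\ref{atom}(b), $q=p_{T(B_{\cG})}-p_{T(B_{\cG_0})}$. Lemmas~\ref{max} and~\ref{extreme} thus provide $y\in X_2$ and $v^*\in B_{E_2^*}$ such that $s=T^*\phi_2(y,v^*)$ satisfies $\abs{a(s)}>\theta m$. Note that $\norm{s}\le\norm{T}$ and $\abs{\la s,f\ra}\le\norm{Tf(y)}$ for $f\in\cH_1$.

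(i) Fix $r>m$ with $\abs{a(s)}>\theta r$, and suppose that (i) fails for $P=P_{x,u}(U,\ep)$. After shrinking $U$ and $\ep$ we have $\abs{\la s,f\ra}>\theta r$ for all $f\in P$, and so
\[
\theta\norm{Tf}\ge\norm{Tf(y)}>\theta r,\quad f\in P.
\]
Separating the convex set $T(P)$ from the open ball with centre $0$ and radius $r$, we find $t\in S_{\cH_2^*}$ with $\Re\la t,Tf\ra\ge r$ for all $f\in P$. Passing to the limit along $\cP_{x,u}$ gives $q(t)\ge r>m$, a contradiction.

(ii) By Lemma~\ref{atom}(a),
\begin{align*}
\norm{Tf(y)}\ge\abs{\la s,f\ra}&\ge\abs{a(s)}\norm{f(x)}-(\norm{T}-\abs{a(s)})\norm{f}\\
&\ge2\abs{a(s)}\norm{f(x)}-\norm{T}\norm{f},
\end{align*}
and $\abs{a(s)}>\theta m\ge\theta/\norm{T^{-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $M=\norm{T}\cdot\norm{T^{-1}}$ and $\lambda=\min\{\lambda(E_1),\lambda(E_2)\}$. Fix $\ep\in(0,1)$ so small that $\theta=1-\ep$ satisfies
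\begin{equation}\label{choice}
(1+\ep)M<\lambda\theta^3\le2\theta^3 .
\end{equation}
For $x\in X_1$ and $u\in S_{E_1}$, choose a point $\sigma_1(x,u)\in X_2$ as in Proposition~\ref{key}. Using $T^{-1}$ in place of $T$, choose likewise $\sigma_2(y,v)\in X_1$ for $y\in X_2$ and $v\in S_{E_2}$. Let $L_2\subset X_2$ be the range of $\sigma_1$ and $L_1\subset X_1$ be the range of $\sigma_2$.

\medskip
\emph{Claim 1. The formulas $\rho_2(\sigma_1(x,u))=x$ and $\rho_1(\sigma_2(y,v))=y$ define continuous surjections $\rho_2\colon L_2\to X_1$ and $\rho_1\colon L_1\to X_2$.}
\smallskip

By symmetry it is enough to treat $\rho_2$. Let $y_0=\sigma_1(x_0,u_0)$ and let $U$ be a closed neighbourhood of $x_0$. We find a neighbourhood $V$ of $y_0$ such that
\begin{equation}\label{local}
\sigma_1(x,u)\in V\quad\Longrightarrow\quad x\in U .
\end{equation}
Since $U$ is arbitrary, this shows both that $\rho_2(y_0)$ is well defined and that $\rho_2$ is continuous at $y_0$. Surjectivity is obvious.

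Put $\eta=\theta^2/\norm{T^{-1}}$. Any $f\in\cH_1$ with $\norm{f}\ge1-\ep$ satisfies $\theta\norm{Tf}\ge\eta$. So Proposition~\ref{key}(i) gives $f_0\in P_{x_0,u_0}(U,\ep)$ such that the open set
\[
V=\{y\in K_2\colon\norm{Tf_0(y)}>\eta\}
\]
contains $y_0$. Suppose that $y=\sigma_1(x,u)\in V$ and $x\notin U$. In the same way we get $f\in P_{x,u}(K_1\setminus U,\ep)$ with $\norm{Tf(y)}>\eta$. We scale the vectors $Tf_0(y)$ and $Tf(y)$ down to norm $\eta$ and apply the definition of $\lambda(E_2)$. This yields $\alpha_0,\alpha\in B_{\ef}$ with
\[
\norm{T(\alpha_0f_0+\alpha f)(y)}\ge\lambda\eta .
\]
At each point of $X_1$, one of the functions $f_0,f$ has a value of norm at most $\ep$. Hence $\norm{\alpha_0f_0+\alpha f}\le1+\ep$ by \eqref{norming}. Thus $\lambda\eta\le(1+\ep)\norm{T}$, that is, $\lambda\theta^2\le(1+\ep)M$. This contradicts \eqref{choice} and proves \eqref{local}.

\medskip
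\emph{Claim 2. If $x\in L_1$, then $\rho_1(x)\in L_2$ and $\rho_2(\rho_1(x))=x$.}
\smallskip

Take any $u\in S_{E_1}$ and put $y=\sigma_1(x,u)$. It suffices to show that $\rho_1(x)=y$. Let $U$ be a neighbourhood of $x$. By Proposition~\ref{key}(i) there is $f\in P_{x,u}(U,\ep)$ such that $g=Tf$ satisfies $\norm{g(y)}>\theta\norm{g}$. Put
\[
v=\frac{g(y)}{\norm{g(y)}}\quad\text{and}\quad x'=\sigma_2(y,v).
\]
We apply Proposition~\ref{key}(ii) to $T^{-1}$, the pair $(y,v)$ and the function $g$. Together with $\norm{g}\ge\theta/\norm{T^{-1}}$ and \eqref{choice}, it gives
\[
\norm{f(x')}\ge\frac{2\theta}{\norm{T}}\norm{g(y)}-\norm{T^{-1}}\norm{g}
\ge\frac{2\theta^2-M}{\norm{T}}\norm{g}\ge\frac{2\theta^3}{M}-\theta>\ep .
\]
As $x'\in X_1$, this forces $x'\in U$. So every neighbourhood of $x$ contains a point $x'\in L_1$ with $\rho_1(x')=y$, and $\rho_1(x)=y$ by continuity. The claim is proved.

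\medskip
Since $\rho_1$ maps $L_1$ onto $X_2$, Claim~2 shows that $L_2=X_2$. Since $\rho_2$ is surjective, it then shows that $X_1=\rho_2(X_2)=\rho_2(\rho_1(L_1))=L_1$. Hence $\rho_1\colon X_1\to X_2$ is a continuous surjection with the continuous left inverse $\rho_2$, and so it is a homeomorphism.
\end{proof}

\begin{remarks}\label{remarks}
\begin{itemize}
\item[(i)] The assumption on weak peak points was used only to know that the sets $P_{x,u}(U,\ep)$ are nonempty. The peaking functions need not have the form $h(\cdot)u$.
\item[(ii)] A real space with $\lambda(E)>1$ is reflexive (see the introduction of \cite{rs}), but a complex one need not be. Indeed, the mean value of $\abs{b+\alpha c}$ over $\alpha\in S_{\mathbb C}$ is a symmetric, convex and positively homogeneous function of $(\abs{b},\abs{c})$, equal to $4/\pi$ at $(1,1)$. So it is at least $\frac2\pi(\abs{b}+\abs{c})$. Summing over coordinates, we see that the complex space $\ell^1$ has $\lambda(\ell^1)\ge4/\pi$.
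\end{itemize}
\end{remarks}

\section{Cardinality of Choquet boundaries}\label{card}

As in \cite{gr} and \cite{rs}, the assumption on $c_0$ enters through the theorem of Bessaga and Pe\l czy\'nski \cite{bepe}: if a Banach space $E$ has no subspace isomorphic to $c_0$ and $\sum_n\abs{\la e^*,e_n\ra}<\infty$ for all $e^*\in E^*$, then the series $\sum_ne_n$ converges in $E$.

\begin{proof}[Proof of Theorem~\ref{weak}]
Let $T\colon\cH_1\to\cH_2$ be an isomorphism and fix $u\in S_{E_1}$. For $x\in X_1$, choose $\sigma(x)\in X_2$ by Proposition~\ref{key} with $\theta=\frac12$. We show that all fibres of $\sigma$ are finite. Then $X_1$ is finite if $X_2$ is finite, and $\abs{X_1}\le\abs{X_2}$ otherwise, so the theorem follows by symmetry.

Suppose that $\sigma^{-1}(y)$ is infinite. Two of its points have open neighbourhoods with disjoint closures, and one of these closures omits infinitely many points of $\sigma^{-1}(y)$. We keep that neighbourhood and repeat the step outside its closure. In this way we obtain points $x_n\in\sigma^{-1}(y)$, $n\ge1$, with pairwise disjoint neighbourhoods $U_n$. By Proposition~\ref{key}(i) there are $f_n\in P_{x_n,u}(U_n,2^{-n})$ with
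\begin{equation}\label{below}
\norm{Tf_n(y)}>\frac12\norm{Tf_n}\ge\frac{1}{4\norm{T^{-1}}}.
\end{equation}
We have $\sum_n\norm{f_n(z)}\le2$ for $z\in X_1$. By \eqref{norming}, every finite sum $\sum\alpha_nTf_n(y)$ with $\alpha_n\in B_{\ef}$ has norm at most $2\norm{T}$. Hence $\sum_n\abs{\la v^*,Tf_n(y)\ra}\le2\norm{T}$ for all $v^*\in B_{E_2^*}$. The series $\sum_nTf_n(y)$ therefore converges, which contradicts \eqref{below}.
\end{proof}

\end{document}
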